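\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\begin{center}
{\LARGE AF gravitational instantons of least action}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\centerline{\bf Abstract}
\bigskip
\noindent
The Chen--Teo instanton was the first counterexample to the conjecture that the Euclidean Kerr family exhausts the non-trivial asymptotically flat (AF) gravitational instantons, and infinitely many others are now known to exist. In this letter, we show that it is the counterexample of least action, among all those that are simply connected and have a $U(1)\times U(1)$ isometry group. For fixed identifications at infinity, the Kerr instantons have the lowest actions, the Chen--Teo instanton comes next, and every other one has a strictly larger action. We derive this from a general comparison between instantons of different topologies: removing rods from one end of the rod structure strictly lowers the action. We also bound the Euler number by the square of the mass, so that the action takes only finitely many values below any given bound.

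\newpage

In the saddle-point approximation to Euclidean quantum gravity, each complete Ricci-flat Riemannian 4-manifold, or gravitational instanton, enters the path integral with a weight $e^{-I}$, where $I$ is its action \cite{GH77}. When several of them obey the same boundary conditions, one needs to know how their actions compare.

The boundary conditions of interest here are those of the grand canonical ensemble. A gravitational instanton $\M$ is asymptotically flat (AF) if, outside a compact set, its metric differs from
\be
\dif s_0^2=\dif\psi^2+\dif r^2+r^2\left(\dif\theta^2+\sin^2\theta\,\dif\phi^2\right)
\ee
by $O(r^{-1})$, with each derivative improving the decay by one power of $r$, and with the identifications
\be
\label{ident}
(\psi,\phi)\rightarrow(\psi,\phi+2\pi)\,,\qquad
(\psi,\phi)\rightarrow\Big(\psi+\frac{2\pi}{\kappa},\,\phi+2\pi\beta\Big)\,.
\ee
The twist $\beta$ is defined modulo 1 and changes sign with $\phi$, so we take $0\leq\beta\leq\frac12$. From now on, ``instanton'' will mean a simply connected AF gravitational instanton on which $\frac{\partial}{\partial\psi}$ and $\frac{\partial}{\partial\phi}$ extend to Killing vector fields generating a $U(1)\times U(1)$ action. This leaves out flat space. If $\xi$ is the one-form dual to $\frac{\partial}{\partial\psi}$, the mass is the Komar integral $M=\frac{\kappa}{16\pi^2}\oint_\infty\xi\wedge\star\dif\xi$. The action relative to flat space is \cite{GH77,CT11}
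\be
I=\frac{\pi M}{\kappa}=\frac{\pi m}{4\kappa^2}\,,\qquad m\equiv4\kappa M\,.
\ee
We shall work with the dimensionless mass $m$, and choose units in which $\kappa=1$.

For three decades, the Euclidean Kerr instantons were thought to be the only examples \cite{Lapedes}. There is one for each $b\equiv\beta$ (mod 1) with $|b|<1$, and it has
\be
m_{\rm K}(b)=\frac{2}{1+\sqrt{1-b^2}}\,.
\ee
Chen and Teo \cite{CT11} then found a further instanton for each $\beta\neq0$. Their expressions for the mass and the identifications combine to give
\be
m_{\rm CT}(\beta)=\frac{4(\gamma+2)^2}{(\gamma+1)^4}\,,\qquad \gamma^2=1+2\sqrt{\beta(1-\beta)}\,,\qquad 1<\gamma\leq\sqrt2\,,
\ee
and they noticed that its action exceeds that of the Kerr instanton. Li and Sun \cite{LS} have since proved that, for each $\beta\neq0$, there are instantons of every Euler number $\chi\geq2$. Teo \cite{Teo} obtained the metric for $\chi=4$, up to the solution of a quintic equation. Andersson, Dahl and Nilsson showed that all instantons are solitons \cite{ADN1}, and classified those with $\chi=4$ \cite{ADN2}; a twistor approach was developed in \cite{DMT}. Aksteiner \cite{Aks} found a convex potential whose critical points are the smooth metrics with given rod directions, and catalogued the solutions up to $\chi=12$. There are also identities for the mass \cite{KL}, and a mass comparison theorem for metrics sharing one rod structure \cite{AKK}. To our knowledge, however, it has not been determined which of the infinitely many topologies have the least action.

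We recall the rod-structure formalism \cite{CT10} in the form needed below. The orbit space of an instanton is a half-plane $\rho\geq0$, on whose interior the metric has the Weyl--Papapetrou form \cite{KL,ADN1}
\be
\dif s^2=G_{\psi\psi}\,\dif\psi^2+2G_{\psi\phi}\,\dif\psi\,\dif\phi+G_{\phi\phi}\,\dif\phi^2+e^{2\nu}(\dif\rho^2+\dif z^2)\,,\qquad\det G=\rho^2.
\ee
The sign of $z$ may be chosen freely. The axis $\rho=0$ is divided by $N=\chi\geq2$ turning points $z_1<\dots<z_N$, at which $G=0$, into rods numbered from $0$ to $N$. On rod $j$, the matrix $G$ annihilates the direction $\ell_j=(a_j,b_j)$, written in the basis $\{\frac{\partial}{\partial\psi},\frac{\partial}{\partial\phi}\}$. Adjacent directions form a basis of the lattice generated by $(0,1)$ and $(1,\beta)$. We fix their signs by
\be
\ell_N=(0,1)\,,\qquad\det(\ell_{j-1},\ell_j)=1\,,
\ee
so that $a_{N-1}=1$, and $\ell_0=(0,b_0)$ with $b_0=\pm1$. The Kerr instanton has one finite rod, with direction $(1,b)$. The Chen--Teo instanton has two, with directions $(1,\beta)$ and $(1,\beta-1)$. They are the only instantons with $N\leq3$, since such instantons are Hermitian for some orientation \cite{LS} and the Hermitian ones have been classified \cite{BG}.

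In this letter, we prove the following four statements, for any fixed identifications (\ref{ident}).
\begin{itemize}
\item[(A)] Every instanton other than the Kerr instantons has $\beta\neq0$ and
\be
m\geq m_{\rm CT}(\beta)>m_{\rm K}(\beta-1)\geq m_{\rm K}(\beta)\,,
\ee
with $m=m_{\rm CT}(\beta)$ only for the Chen--Teo instanton.

\item[(B)] Let $\M$ and $\M'$ be instantons with $N\geq N'$ turning points. Suppose that the finite rods of $\M'$ have, in order and up to sign, the directions of the last $N'-1$ finite rods of $\M$. Then $m\geq m'$, with equality if and only if $N=N'$.

\item[(C)] Every finite rod of an instanton satisfies $|b_j|<1$ and $m\geq|a_j|\,m_{\rm K}(b_j)$.

\item[(D)] Every instanton satisfies $\chi\leq4m^2$. Only finitely many sequences of rod directions, and finitely many values of the action, occur below any given action.
\end{itemize}
Statement (A) is the main result. Thus the uniqueness conjecture holds in this class below the Chen--Teo action, and first fails exactly there.\footnote{That $\beta=0$ allows only the Schwarzschild instanton was already shown in \cite{ADN1}. We know \cite{Aks} only from the accounts in \cite{ADN1,ADN2}; it contains restrictions on the rod data, which may overlap with (C).} To prove (A)--(C), we express $m$ as the norm of a harmonic two-form, and use the inverse-scattering equations to turn the regularity of the metric into linear algebra. Statement (D) comes from a separate maximum-principle argument.

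We begin with the two-forms. Let $\epsilon=\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$, and define $*\dif\rho=\dif z$, $*\dif z=-\dif\rho$ on the half-plane. A column of functions $p=(p_\psi,p_\phi)^\T$ will be called the potential of the closed two-form $\omega_p=\dif p_\psi\wedge\dif\psi+\dif p_\phi\wedge\dif\phi$. In the orientation $\dif\rho\wedge\dif z\wedge\dif\psi\wedge\dif\phi$, the Hodge star $\star$ of $\M$ replaces $\dif p$ by $\rho^{-1}G\epsilon*\dif p$. Hence $\star\omega_p=\pm\omega_p$ if and only if $\rho*\dif p=\mp G\epsilon\,\dif p$. We also have
\be
\label{wedge}
\omega_p\wedge\omega_q=-(\dif p^\T\wedge\epsilon\,\dif q)\wedge\dif\psi\wedge\dif\phi\,.
\ee
The columns of $G$ are the potentials of the exterior derivatives of the two Killing one-forms, which are co-closed by Ricci-flatness. So there is a matrix $Y$ of smooth functions on $\M$ with
\be
\dif Y=\rho^{-1}G\epsilon*\dif G\,,\qquad Y-Y^\T=2z\epsilon\,,\qquad Y_{\psi\psi}\rightarrow0\ \hbox{ at infinity}.
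\ee
The second relation follows from the first and $G\epsilon G=\rho^2\epsilon$, for suitable integration constants. The columns of $X_\pm=Y\pm G$ are potentials of self-dual and anti-self-dual forms respectively.

At infinity, $\dif\rho$ and $\dif z$ differ from their flat-space values by $O(r^{-1})$. Thus $e^{2\nu}\rightarrow1$, $\rho=r\sin\theta+O(1)$ and $z=r\cos\theta+O(\ln r)$. Near the turning point $z_k$, we use the basis $\{\ell_{k-1},\ell_k\}$ and normal coordinates. Smooth invariant functions are then smooth in $r_1^2$ and $r_2^2$, where $r_1,r_2$ are the radii in the two planes of rotation. To leading order,
\be
\label{nut}
G=\begin{pmatrix}r_1^2&0\\0&r_2^2\end{pmatrix},\qquad
Y-Y(z_k)=\begin{pmatrix}0&r_1^2\\r_2^2&0\end{pmatrix},\qquad
z-z_k=\frac{r_1^2-r_2^2}{2}\,.
\ee

Call a continuous potential $p$ admissible if it satisfies three conditions. First, it is smooth on $\M$ except perhaps at the turning points, near which $\partial_\rho p$ and $\partial_zp$ are bounded. Second, $y_j\equiv\ell_j^\T p$ is constant along each rod $j$. Third, $p_\psi=O(r^{-1})$ and $p_\phi=O(1)$ at infinity, with their gradients decaying faster by one power of $r$. We write $p^{\rm t}=y_N$ and $p^{\rm b}=b_0y_0$ for the values of $p_\phi$ on the two semi-infinite rods. For admissible $p$ and $q$, Stokes' theorem gives
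\be
\label{Qint}
Q(p,q)\equiv\frac{1}{4\pi^2}\int_\M\omega_p\wedge\omega_q=\int_{-\infty}^{\infty}p^\T\epsilon\,\partial_zq\;\dif z\,,
\ee
the last integral being along the axis. To evaluate it, introduce $\ell_{-1}=(b_0,0)$ and $\ell_{N+1}=(-1,0)$, and define real numbers $s_0,\dots,s_N$ by
\be
\label{rec}
\ell_{j-1}+s_j\ell_j+\ell_{j+1}=0\,.
\ee
Let $y'_j$ be the constants belonging to $q$. We put $y'_{-1}=y'_{N+1}=0$, since $q_\psi$ vanishes at both ends of the axis. The change of $q$ along rod $j$ is then $-(y'_{j-1}+s_jy'_j+y'_{j+1})\,\epsilon\ell_j$, so
\be
\label{Qmat}
Q(p,q)=\sum_{j=0}^Ny_j\,(y'_{j-1}+s_jy'_j+y'_{j+1})\,.
\ee
The vector $(b_0,\dots,b_N)$, which corresponds to adding a constant to $p_\phi$, is in the kernel of $Q$. Let $V$ be the quotient of $\mathbb R^{N+1}$ by this vector, and let $\Sigma_0,\dots,\Sigma_N$ be the images of the standard basis vectors. Then $\Sigma_1,\dots,\Sigma_N$ is a basis of $V$, and an admissible potential has the class $\sum_jy_j\Sigma_j$.

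Let $\mathcal H$ consist of the sums of an admissible self-dual and an admissible anti-self-dual potential, modulo constants. On $\mathcal H$, the product $\langle p,q\rangle\equiv Q(p,\star q)$ is $\frac1{4\pi^2}$ times the $L^2$ product of the two-forms. It is positive-definite, so $\mathcal H$ injects into $V$. The potential $f=(1-G_{\psi\psi},-G_{\phi\psi})^\T$ of $-\dif\xi$ belongs to $\mathcal H$, and has the class $\sum_ja_j\Sigma_j$. By (\ref{rec}), (\ref{Qmat}) and the definition of the mass,
\be
\label{f}
Q(f,p)=p^{\rm t}-p^{\rm b}\,,\qquad Q(f,f)=0\,,\qquad\langle f,f\rangle=m\,.
\ee

We now construct an orthonormal basis of $\mathcal H$. We use the linear system of Kinnersley and Chitre \cite{KC}, and integrate it along the axis as has been done for black holes in \cite{Varzugin,LT}. For real $w$, and with $R_w^2=\rho^2+(z-w)^2$, the system is
\be
\label{lax}
\dif p=\Gamma p\,,\qquad\Gamma=\frac{(z-w\pm G\epsilon)\,\dif X_\pm\,\epsilon}{2R_w^2}=\frac{(z-w-\rho\,*)\,\dif X_\pm\,\epsilon}{2R_w^2}\,.
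\ee
The first form of $\Gamma$ shows that it is smooth on $\M$ wherever $R_w\neq0$. The second shows that its columns have the same duality as those of $\dif X_\pm$. To check integrability, note that $X_\mp^\T\epsilon=X_\pm\epsilon+2(z\mp G\epsilon)$. Forms of opposite duality have zero wedge product, so $\dif X_\mp^\T\epsilon\wedge\Gamma=0$ by (\ref{wedge}). The exterior derivative of $2(z-w\mp G\epsilon)\Gamma=\dif X_\pm\epsilon$ therefore reads
\be
(z-w\mp G\epsilon)(\dif\Gamma-\Gamma\wedge\Gamma)=0\,,
\ee
and the first factor has determinant $R_w^2$. So (\ref{lax}) is integrable, and its solutions are potentials of forms with $\star\omega=\pm\omega$.

Inserting the asymptotic form of the metric into (\ref{lax}) gives
\be
\dif(rp_\psi)=0\,,\qquad\dif p_\phi=\mp\, rp_\psi\sin\theta\,\dif\theta\,,
\ee
up to errors of size $O(r^{-2}\ln r)\,(|rp_\psi|+|p_\phi|)$. These errors are integrable in $r$. Hence every solution has the decay required for admissibility, and
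\be
\label{limit}
\lim_{r\rightarrow\infty}rp_\psi=\pm\tfrac12\,(p^{\rm t}-p^{\rm b})\,.
\ee

Now take $w=z_k$, and write $r_{1,2}^2=t(1\pm\cos\vartheta)$ near this turning point. Then $\Gamma=\mathcal A\,\dif t/t+\mathcal B\,\dif\vartheta$, with $\mathcal A$ and $\mathcal B$ smooth up to $t=0$. Their values at $t=0$ follow from (\ref{nut}): both annihilate $p_0=(\pm1,1)^\T$, and $\mathcal A$ has eigenvalues $0$ and $-1$. Along one ray, there is thus a Frobenius solution $p=p_0+O(t)$ belonging to the larger exponent. We extend it to the half-plane by integrability. The $\vartheta$-equation shows that $p=p_0+O(t)$ uniformly, and then (\ref{lax}) shows that $\partial_\rho p$ and $\partial_zp$ are bounded. We call this solution $p_k^\pm$. It has $y_{k-1}=\pm1$ and $y_k=1$.

Along rod $j$, put $n=\epsilon\ell_j$. We have $G=hnn^\T$ there for some function $h$. We also have $\dif Y=n\,\dif v^\T$ for some column $v$, because the contraction of a smooth two-form with $\ell_j$ vanishes on the rod. Thus $G\epsilon\,\dif X_\pm=0$, and (\ref{lax}) reduces to
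\be
\label{axis}
2(z-w)\,\dif p=\dif X_\pm\,\epsilon p\,.
\ee
It follows that $y_j$ is constant, so $p_k^\pm$ is admissible. Using $X_\pm-X_\pm^\T=2z\epsilon$, we can rewrite (\ref{axis}) as $2\,\dif[(z-w)p]=y_j(\dif v\pm n\,\dif h)$. Since $h$ vanishes at both ends of a finite rod,
\be
\label{transfer}
2(z_{j+1}-w)\,p(z_{j+1})-2(z_j-w)\,p(z_j)=y_j\,\big[v(z_{j+1})-v(z_j)\big]\,.
\ee
The sign $\pm$ has dropped out of this relation. Working outwards from $z_k$, we conclude that $p_k^+$ and $p_k^-$ have equal constants $y_j$ for all $j\geq k$, and opposite ones for all $j<k$. Therefore $e_k\equiv\frac12(p_k^++p_k^-)$ and $\star e_k=\frac12(p_k^+-p_k^-)$ have classes of the form
\be
\label{tri}
e_k=\Sigma_k+\sum_{j>k}(\cdots)\,\Sigma_j\,,\qquad\star e_k=\Sigma_{k-1}+\sum_{j<k-1}(\cdots)\,\Sigma_j\,.
\ee
By (\ref{Qmat}), $\langle e_j,e_k\rangle=Q(e_j,\star e_k)$ equals $0$ for $j>k$ and $1$ for $j=k$. So $\mathcal H=V$, the form $Q$ is non-degenerate on $V$, and $e_1,\dots,e_N$ is an orthonormal basis. In this basis, $\star$ is a symmetric orthogonal matrix. Moreover, the Gram determinant of $\Sigma_{k+1},\dots,\Sigma_N$ is equal to $1$ for every $k$. We denote the span of these vectors, which is also the span of $e_{k+1},\dots,e_N$, by $U_k$.

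The positions of the turning points enter through one more identity. Let $p$ and $q$ solve (\ref{axis}) with the upper sign, for parameters $w$ and $w'$. Since $\tr(\dif X_+\epsilon)=-2\,\dif z$, we have $\dif[(z-w)\,p^\T\epsilon q]=(w'-w)\,p^\T\epsilon\,\dif q$ along the axis. Integrating this, and using (\ref{Qint}) and (\ref{limit}), gives
\be
(w'-w)\,Q(p,q)=p^{\rm t}q^{\rm b}-p^{\rm b}q^{\rm t}\,.
\ee
Let $f_j$ and $c_j$ be the components of $f$ and $c\equiv\star f$ in the orthonormal basis. By (\ref{f}) and (\ref{tri}), the solution $p_j^+=e_j+\star e_j$ has $p^{\rm t}=c_j$ and $p^{\rm b}=-f_j$. Also $Q(p_j^+,p_k^+)=2\star_{jk}$ for $j\neq k$. Hence
\be
\label{comm}
2(z_k-z_j)\,\star_{jk}=f_jc_k-c_jf_k\,,\qquad\hbox{i.e.,}\qquad\big[\star,\,Z+ff^\T\big]=0\,,
\ee
where $Z={\rm diag}(2z_1,\dots,2z_N)$. As a check, the Schwarzschild instanton has $\star=\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$, $f=e_1$ and $z_2-z_1=2M=\frac12$, so that $Z+ff^\T$ is a multiple of the identity.

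We need two consequences of (\ref{comm}). The first is that $(f_j,c_j)\neq(0,0)$ for every $j$. Otherwise $\star e_j=\pm e_j$, so the two vectors in (\ref{tri}), taken with this relative sign, differ in $\mathbb R^{N+1}$ by a non-zero multiple of $(b_0,\dots,b_N)$. Then $e_j$ has $y_N\neq0$, whereas $y_N=c_j=0$. Since a $Z$-invariant subspace is spanned by some of the $e_j$, it follows that \emph{the only subspace containing $f$ and invariant under both $\star$ and $Z$ is $V$ itself}.

The second is that \emph{$U_k$ is not $\star$-invariant for $1\leq k\leq N-1$}. If it were, (\ref{comm}) would give $f_ic_j=c_if_j$ for all $i\leq k<j$. All the non-zero pairs $(f_j,c_j)$ would then be parallel, making $f$ and $c$ linearly dependent. But they are non-zero and orthogonal, by (\ref{f}).

We can now prove (C). For $1\leq k\leq N-1$, let $S$ be the block of $\star$ on $U_k$, and let $D=\det S$. Let $T$ be the adjugate of $S$, extended by zero on $U_k^\perp$. The change of basis from the $e_j$ to the $\Sigma_j$ has unit determinant. It turns $S$ into the tridiagonal matrix of $Q$, and the components $c_j=Q(f,e_j)$ into $Q(f,\Sigma_j)=\delta_{jN}$. So $D$ and $\langle c,Tc\rangle$ are the minors of this tridiagonal matrix on the indices $k+1,\dots,N$ and $k+1,\dots,N-1$ respectively. Up to alternating signs, these minors obey the recurrence (\ref{rec}), and we obtain
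\be
|D|=|b_k|\,,\qquad|\langle c,Tc\rangle|=|a_k|\,.
\ee
The eigenvalues $\alpha_i$ of $S$ lie in $[-1,1]$. They are not all $\pm1$, because $U_k$ is not $\star$-invariant. Thus $|b_k|<1$.

Let $u_i$ be orthonormal eigenvectors of $S$. Then $Tu_i=t_iu_i$, where $t_i=\prod_{j\neq i}\alpha_j$ satisfies $|t_i|\leq1$ and $t_i\alpha_i=D$. The spaces spanned by $u_i$ and $\star u_i$ are mutually orthogonal, and invariant under $T$ and $\star$. If $|\alpha_i|<1$, this space is a plane, on which $T-\frac D2\star$ has trace $t_i$ and determinant $\frac{D^2}4$. Its eigenvalues there are $\frac12\big(t_i\pm\sqrt{t_i^2-D^2}\big)$. All its remaining eigenvalues on $V$ are $\pm\frac D2$. Since $\langle c,\star c\rangle=0$ and $\langle c,c\rangle=m$,
\be
|a_k|=\Big|\Big\langle c,\Big(T-\frac D2\star\Big)c\Big\rangle\Big|\leq\frac m2\Big(1+\sqrt{1-b_k^2}\Big)\,,
\ee
which is (C).

We turn to (B), marking the quantities of $\M'$ by primes and setting $d=N-N'$. Our sign conventions give $\ell'_j=\ell_{j+d}$ for $1\leq j\leq N'$. Since $a'_1=\pm1$, the vectors $f',\Sigma'_2,\dots,\Sigma'_{N'}$ form a basis of $V'$. The map $f'\mapsto f$, $\Sigma'_j\mapsto\Sigma_{j+d}$ preserves the non-degenerate form $Q'$, by (\ref{Qmat}) and (\ref{f}). We may therefore regard $V'$ as a subspace of $V$, with $f'=f$ and $U'_k=U_{k+d}$ for $k\geq1$.

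On the $Q$-orthogonal complement of $V'$, choose a basis in which $Q$ is diagonal with entries $\pm1$, and declare it to be orthonormal and orthogonal to $V'$. This extends $\langle\,,\rangle'$ and the involution $\star'$ to all of $V$, with $\langle x,y\rangle'=Q(x,\star'y)$. Write
\be
\langle x,y\rangle=\langle x,e^Ly\rangle'\,,
\ee
where $L$ is symmetric for $\langle\,,\rangle'$. Then $\star=e^{-L}\star'$, and $\star^2=1$ implies that $L$ anticommutes with $\star'$.

The rest is a convexity argument of the Kempf--Ness type \cite{KN}. For $1\leq k\leq N'-1$, let $\Pi_k$ be the $\langle\,,\rangle'$-orthogonal projection onto $U'_k$. The multivector $\Sigma'_{k+1}\wedge\dots\wedge\Sigma'_{N'}$ has unit norm in both inner products. Jensen's inequality, applied to the operator induced by $L$ on the exterior power, gives
\be
\label{jensen}
1\geq\exp\tr(\Pi_kL)\,,
\ee
with equality only if $U'_k$ is $L$-invariant. Now consider the operator
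\be
K=ff^\T+2\sum_{k=1}^{N'-1}(z'_{k+1}-z'_k)\,\Pi_k\,,
\ee
with the transpose taken in $\langle\,,\rangle'$. It equals $Z'+ff^\T-2z'_1$ on $V'$, and vanishes on the complement. By (\ref{comm}) for $\M'$, it commutes with $\star'$, so $\tr(KL)=0$. Using $e^x\geq1+x$ and (\ref{jensen}), we find
\be
m-m'=\langle f,(e^L-1)f\rangle'\geq\langle f,Lf\rangle'=-2\sum_{k=1}^{N'-1}(z'_{k+1}-z'_k)\,\tr(\Pi_kL)\geq0\,.
\ee

Suppose that $m=m'$. Then $Lf=0$, and $U\equiv U'_1=U_{d+1}$ is $L$-invariant. So $V'=\mathbb Rf+U$ is invariant under $L$ and $\star'$, and hence under $\star$. As $U$ is not $\star$-invariant and has codimension one in $V'$, we have $V'=U+\star U$. The operator $Z+ff^\T$ of $\M$ maps $U$ into $V'$ and commutes with $\star$, so it preserves $V'$. Then so does $Z$, and we conclude that $V'=V$, i.e., $N'=N$. Conversely, if $N=N'$, we may exchange the two instantons to get $m=m'$. This proves (B).

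Statement (A) now follows quickly. An instanton other than Kerr has $N\geq3$. If $\beta$ were zero, the $b_j$ would be integers, and would vanish on all finite rods by (C). Two adjacent directions would then be parallel, which is impossible. So $\beta\neq0$, and by (C) the last finite rod has direction $(1,\beta)$ or $(1,\beta-1)$. Consider the rod before it, for which $a_{N-2}\neq0$, again by (C).
\begin{itemize}
\item If $|a_{N-2}|=1$, its direction is, up to sign, the other one of these two vectors. We apply (B) with $\M'$ the Chen--Teo instanton, reversing its $z$ if necessary. This gives $m\geq m_{\rm CT}$, with equality only when $N=3$, i.e., only for the Chen--Teo instanton itself.

\item If $|a_{N-2}|=2$, the only primitive direction allowed by (C) is $\pm(2,2\beta-1)$. Then (C) gives $m\geq4/\gamma^2$. This exceeds $m_{\rm CT}$, because $(\gamma+1)^2>\gamma(\gamma+2)$.

\item If $|a_{N-2}|\geq3$, then (C) gives $m\geq3>\frac94>m_{\rm CT}$.
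\end{itemize}
The inequality $m_{\rm CT}(\beta)>m_{\rm K}(\beta-1)$ is (B) for the Chen--Teo and Kerr instantons.

It remains to prove (D). Let $W=G_{\psi\psi}$, and let $E_\pm=W\pm Y_{\psi\psi}$ be the Ernst potentials. With $\partial=\frac12(\partial_\rho-i\partial_z)$, the field equations take the standard form \cite{Ernst}
\be
\label{ernst}
W\nabla^2E_\pm=|\nabla E_\pm|^2\,,\qquad\partial\ln(We^{2\nu})=\frac{\rho\,\partial E_+\,\partial E_-}{W^2}\,,
\ee
where $\nabla$ refers to flat three-space with cylindrical coordinates $(\rho,z)$. On $\M$, the Laplacian of $E_\pm$ is $\frac12|\dif\xi\pm\star\dif\xi|^2$, whose integral is $16\pi^2M$ for either sign, by (\ref{f}). The maximum principle gives $E_\pm<1$, and hence $1+E_\mp=1-E_\pm+2W>0$. With $R=\sqrt{\rho^2+z^2}$, we have $\nabla^2E_\pm=O(R^{-4})$ at infinity. Therefore
\be
\label{Einf}
E_\pm=1-\frac{2M}R+o(R^{-1})\,,
\ee
with the corresponding expansion of the gradient. We now make the Ehlers transformation \cite{Geroch}
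\be
\hat E_+=\frac1{1-E_+}\,,\qquad\hat E_-=-\frac1{1+E_-}\,,\qquad\frac W{\hat W}=\frac{e^{2\hat\nu}}{e^{2\nu}}=(1-E_+)(1+E_-)\,,
\ee
which produces another solution of (\ref{ernst}), and define
\be
A=1-\frac{2\rho\,\partial\hat E_+}{\hat W}\,,\qquad B=1-\frac{2\rho\,\partial\hat E_-}{\hat W}\,.
\ee
In these variables, (\ref{ernst}) becomes
\be
\label{AB}
4\rho\,\bar\partial A=A-|A|^2+A\bar B-\bar B\,,\qquad
4\rho\,\bar\partial B=B-|B|^2+B\bar A-\bar A\,,\qquad
8\rho\,\partial\hat\nu=AB-1\,.
\ee

We claim that $|A|,|B|\leq1$. To find their boundary values, write
\be
A=A_0-\frac{4\rho\,\partial E_+}{1-E_+}\,,\qquad B=B_0+\frac{4\rho\,\partial E_-}{1+E_-}\,,
\ee
where $A_0$ and $B_0$ are defined in the same way from the original potentials. At infinity, (\ref{Einf}) gives $B\rightarrow1$ and $A\rightarrow1-2\rho(\rho-iz)/R^2$, both of unit modulus. At any point of the axis, $A-A_0$ and $B-B_0$ tend to zero. In terms of $\tau=(G_{\psi\phi}+i\rho)/W$, we have $|A_0|=2\rho|\partial\bar\tau|/{\rm Im}\,\tau$ and $|B_0|=2\rho|\partial\tau|/{\rm Im}\,\tau$. These are invariant under $SL(2,\mathbb R)$ changes of the Killing basis, so we may compute them with any Killing vector field in place of $\frac{\partial}{\partial\psi}$. Near a rod, we choose one that does not vanish there, and obtain $A_0,B_0\rightarrow1$. Near $z_k$, we choose $\ell_{k-1}+\ell_k$, for which (\ref{nut}) gives $|A_0|,|B_0|\rightarrow1$. Thus $|A|$ and $|B|$ tend to $1$ on the whole boundary, including infinity.

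In the interior, we use an analogue of the Bochner formula for harmonic maps between surfaces \cite{SY}. Let $\sigma=\ln|A|^2$ where $A\neq0$. Divide the first equation of (\ref{AB}) by $4\rho A$ and apply $\partial$. Then eliminate $\partial\bar A$ and $\partial\bar B$ using the conjugate equations, and substitute $\partial\ln A=\partial\sigma-\partial\ln\bar A$. The result is
\be
16\rho^2\,\partial\bar\partial\ln A=\big(|A|^2-1\big)\Big(1-\frac{|B|^2}{|A|^2}\Big)+4\rho\,\frac{\bar B}A\,\partial\sigma+2i\,{\rm Im}\big(B-A+A\bar B\big)\,.
\ee
With $\Delta=\partial_\rho^2+\partial_z^2$, its real part is
\be
\label{bochner}
2\rho^2\Delta\sigma-4\rho\,{\rm Re}\Big(\frac{\bar B}A\,\partial\sigma\Big)=\big(e^\sigma-1\big)\big(1-|B|^2e^{-\sigma}\big)\,,
\ee
and the same holds with $A$ and $B$ exchanged. Suppose that $\max(|A|^2,|B|^2)$ has a supremum $e^{\sigma_0}>1$. It is then attained on a non-empty compact subset of the open half-plane. Take a point of this set, at which, say, $\sigma=\sigma_0$. Nearby, the right-hand side of (\ref{bochner}) is at least $(e^\sigma-1)(1-e^{\sigma_0-\sigma})\geq-C(\sigma_0-\sigma)$ for some constant $C$. By the strong maximum principle, $\sigma=\sigma_0$ in a neighbourhood of the point. The compact set is thus also open, which is impossible. This proves the claim.

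Now consider the positive function $F=\rho e^{4\hat\nu}$. From (\ref{AB}), we have $\partial\ln F=AB/(2\rho)$ and $\partial\bar\partial\ln F=-(|A|^2+|B|^2)/(8\rho^2)$. Therefore
\be
\Delta F=\frac F{2\rho^2}\Big(2|A|^2|B|^2-|A|^2-|B|^2\Big)\leq0\,.
\ee
Near $z_k$, we have $e^{2\nu}\sim1/(2R_{z_k})$ by (\ref{nut}), and $E_+(z_k)=-E_-(z_k)\equiv E_k$. Thus $F\sim\frac14(1-E_k)^4\rho/R_{z_k}^2$ there. The functions $\rho/R_{z_k}^2$ are annihilated by $\Delta$, and tend to zero on the rest of the boundary and at infinity. So for $0<\delta<1$, the function $F-\frac\delta4\sum_k(1-E_k)^4\rho/R_{z_k}^2$ is superharmonic, with non-negative lower limit at every boundary point. It is therefore non-negative. At infinity, (\ref{Einf}) gives $F\sim16M^2\rho/R^2$. Letting $R\rightarrow\infty$ and $\delta\rightarrow1$, we obtain
\be
\sum_{k=1}^N(1-E_k)^4\leq64M^2=4m^2.
\ee
Exchanging $E_+$ and $E_-$ gives the same bound for $\sum_k(1+E_k)^4$. Since $(1-E_k)^4+(1+E_k)^4\geq2$, adding the two yields $N\leq4m^2$. By (C), we also have $|a_j|\leq m$ and $|b_j|<1$ on every finite rod. A bound on $m$ thus leaves only finitely many sequences of rod directions, and by (B) each sequence determines $m$. This completes the proof of (D).

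These results apply in particular to the instantons of Li and Sun, whose finite rods alternate between the directions $(1,\beta)$ and $(1,\beta-1)$. If the last direction is held fixed, each member of the family is obtained from the next by deleting one rod. By (B), their actions form a strictly increasing sequence, starting with those of the Kerr, Chen--Teo and Teo instantons. By (D), this sequence is unbounded, with $I\geq\pi\sqrt\chi/(8\kappa^2)$. No explicit form of their metrics is needed for either conclusion.

Finally, we mention what remains open. The bounds in (A) are attained for every $\beta\neq0$, but we have not determined whether the constant or the exponent in (D) is optimal. Our proofs also use both Killing vector fields throughout. It would be interesting to know whether the Kerr and Chen--Teo instantons still have the lowest actions when no symmetry is assumed.

\begin{thebibliography}{99}

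\bibitem{GH77} G.~W.~Gibbons and S.~W.~Hawking, ``Action integrals and partition functions in quantum gravity,'' Phys.\ Rev.\ D {\bf 15} (1977) 2752.

\bibitem{CT11} Y.~Chen and E.~Teo, ``A new AF gravitational instanton,'' Phys.\ Lett.\ B {\bf 703} (2011) 359 [arXiv:1107.0763].

\bibitem{Lapedes} A.~S.~Lapedes, ``Black-hole uniqueness theorems in Euclidean quantum gravity,'' Phys.\ Rev.\ D {\bf 22} (1980) 1837.

\bibitem{LS} M.~Li and S.~Sun, ``Gravitational instantons and harmonic maps,'' arXiv:2507.15284.

\bibitem{Teo} E.~Teo, ``New asymptotically flat gravitational instanton,'' arXiv:2605.28542.

\bibitem{ADN1} L.~Andersson, M.~Dahl and G.~Nilsson, ``On the Geroch conjecture for toric gravitational instantons,'' arXiv:2610.41875.

\bibitem{ADN2} L.~Andersson, M.~Dahl and G.~Nilsson, ``Toric gravitational instantons with four fixed points,'' arXiv:2611.05333.

\bibitem{DMT} M.~Dunajski, L.~Mason and P.~Tod, ``The twistor construction of toric gravitational instantons,'' arXiv:2610.41867.

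\bibitem{Aks} S.~Aksteiner (2026), as described in \cite{ADN1,ADN2}.

\bibitem{KL} H.~K.~Kunduri and J.~Lucietti, ``Existence and uniqueness of asymptotically flat toric gravitational instantons,'' Lett.\ Math.\ Phys.\ {\bf 111} (2021) 133 [arXiv:2107.02540].

\bibitem{AKK} A.~Alaee, M.~Khuri and H.~Kunduri, ``A comparison theorem for the mass of ALE and ALF toric 4-manifolds,'' arXiv:2605.12352.

\bibitem{CT10} Y.~Chen and E.~Teo, ``Rod-structure classification of gravitational instantons with $U(1)\times U(1)$ isometry,'' Nucl.\ Phys.\ B {\bf 838} (2010) 207 [arXiv:1004.2750].

\bibitem{BG} O.~Biquard and P.~Gauduchon, ``On toric Hermitian ALF gravitational instantons,'' Commun.\ Math.\ Phys.\ {\bf 399} (2023) 389 [arXiv:2112.12711].

\bibitem{KC} W.~Kinnersley and D.~M.~Chitre, ``Symmetries of the stationary Einstein--Maxwell field equations. II, III,'' J.\ Math.\ Phys.\ {\bf 18} (1977) 1538; {\bf 19} (1978) 1926.

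\bibitem{Varzugin} G.~G.~Varzugin, ``Equilibrium configuration of black holes and the inverse scattering method,'' Theor.\ Math.\ Phys.\ {\bf 111} (1997) 667.

\bibitem{LT} J.~Lucietti and F.~Tomlinson, ``Moduli space of stationary vacuum black holes from integrability,'' arXiv:2008.12761.

\bibitem{KN} G.~Kempf and L.~Ness, ``The length of vectors in representation spaces,'' Lecture Notes in Math.\ {\bf 732} (1979) 233.

\bibitem{Ernst} F.~J.~Ernst, ``New formulation of the axially symmetric gravitational field problem,'' Phys.\ Rev.\ {\bf 167} (1968) 1175.

\bibitem{Geroch} R.~Geroch, ``A method for generating solutions of Einstein's equations,'' J.\ Math.\ Phys.\ {\bf 12} (1971) 918.

\bibitem{SY} R.~Schoen and S.-T.~Yau, ``On univalent harmonic maps between surfaces,'' Invent.\ Math.\ {\bf 44} (1978) 265.

\end{thebibliography}

\end{document}
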